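\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\fix}{\textup{\textsf{fix}}}
\newcommand{\eg}{\mathcal{E}}

\title{\MakeUppercase{A short proof of the polynomial bound for untangling geometric planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geometric graph is untangled by relocating vertices until none of its edges cross. Bose, Dujmovi\'c, Hurtado, Langerman, Morin and Wood [\emph{Discrete Comput.\ Geom.}, 2009] proved that an $n$-vertex geometric planar graph always has an untangling that leaves $(n/3)^{1/4}$ vertices in place. Their proof treats chains and antichains of a partial order separately, and each case depends on a further drawing theorem. We give a short proof that has a single case and uses no drawing theorem. It needs only the basic properties of Schnyder woods and the Erd\H{o}s--Szekeres Theorem, and it yields the slightly stronger bound $((n+1)/2)^{1/4}$, due to Goaoc et al.
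\end{abstract}

\section{Introduction}\label{sec:intro}

Many reconfiguration problems ask how much of a geometric object has to be disturbed in order to bring it into a desired form. Here the object is a planar graph drawn with straight edges, and the desired form is a drawing without crossings.

A \emph{geometric graph} is a finite simple graph that has distinct points of the plane as vertices and line segments as edges. No general position is assumed. It is \emph{crossing-free} if any two edges meet at most in a common endpoint, and it is a \emph{geometric planar graph} if the underlying abstract graph is planar. An \emph{untangling} of a geometric graph $G$ assigns new positions to its vertices so that the result is a crossing-free geometric graph. A vertex whose position does not change is \emph{fixed}. We write $\fix(G)$ for the largest number of fixed vertices over all untanglings of $G$.

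Pach and Tardos~\cite{PT} asked whether $\fix(G)$ is at least a positive power of $n$ for all $n$-vertex geometric planar graphs $G$. Spillner and Wolff~\cite{SW} obtained the lower bound $\Omega(\sqrt{\log n/\log\log n})$, and Bose et al.~\cite{BDHLMW} settled the question by proving that $\fix(G)\geq (n/3)^{1/4}$. Goaoc et al.~\cite{GKOSSW} sharpened one step of that proof and obtained $((n+1)/2)^{1/4}$. To our knowledge the exponent has not been improved.

Bose et al.\ derive a partial order from a canonical ordering~\cite{dFPP} and find either a large chain or a large antichain in it. A chain is handled by the untangling algorithm of Spillner and Wolff. For an antichain, they draw a subgraph with star-shaped faces and fill these faces using a theorem of Hong and Nagamochi~\cite{HN}. Dujmovi\'c's presentation~\cite{D} rests on the same two cases. The geometry can also be delegated to the theorems of Da~Lozzo et al.~\cite{DDFMR} and Dujmovi\'c et al.~\cite{DFGMR}, which reduce the task to finding a suitable curve through many vertices; see the survey by Dujmovi\'c and Morin~\cite{DM}. The remaining argument is then short, but the theorems it invokes are substantial.

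In Section~\ref{sec:planar} we prove that $\fix(G)\geq((n+1)/2)^{1/4}$ without any of these drawing results. There are two simplifications. First, the chain case is unnecessary. A Schnyder wood offers three symmetric directions in which to look for a sequence of vertices with strictly nested regions, and a pigeonhole argument shows that one direction always has a long sequence. Second, given such a sequence, the whole graph can be drawn one vertex at a time, so no faces remain to be filled.

Several ingredients come from earlier work. The reduction in Section~\ref{sec:line} and the use of the Erd\H{o}s--Szekeres Theorem are taken from~\cite{BDHLMW}. Our Lemma~\ref{lem:draw} is in substance the antichain lemma of that paper, with a more direct proof. That proof keeps their nested roofs, and their idea of placing vertices close to a fixed vertex so that the drawing stays visible from higher up. Di~Giacomo, Liotta and Mchedlidze~\cite{DLM} previously compared three partial orders of a Schnyder wood, in order to find an induced biconnected outerplanar subgraph on $n^{1/3}$ vertices. We have not found the count in Lemma~\ref{lem:count}, which removes the chain case, in the literature.

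\section{Fixed vertices -- reduction to a line}\label{sec:line}

Let $x(v)$ and $y(v)$ denote the coordinates of a point $v$. We call $y(v)$ its \emph{height}. The following observation of Bose et al.~\cite{BDHLMW} shows that only the heights of the fixed vertices matter. We include its proof.

\begin{lem}\label{lem:line}
Let $F$ be a set of vertices of a geometric graph $G$. If some untangling of $G$ moves each $v\in F$ to $(0,y(v))$, then some untangling of $G$ fixes $F$.
\end{lem}

\begin{proof}
In a crossing-free geometric graph, disjoint edges are at positive distance and adjacent edges form a positive angle. Small perturbations therefore create no crossings. So for small $\varepsilon>0$ we may move each $v\in F$ from $(0,y(v))$ to $(\varepsilon x(v),y(v))$. Now apply the linear map $(x,y)\mapsto(x/\varepsilon,y)$ to the whole drawing.
\end{proof}

\section{Planar graphs -- lower bound}\label{sec:planar}

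Let $G$ be a geometric planar graph with $n\geq4$ vertices. Adding edges cannot increase $\fix(G)$, so we assume that $G$ is edge-maximal. Let $\eg$ be a plane embedding of the underlying graph. All its faces are triangles. Let $a_1,a_2,a_3$ be the vertices of the outer face. The vertices and edges not on that face are \emph{inner}. We use the following standard properties of \emph{Schnyder woods}.

\begin{thm}[Schnyder~\cite{S}]\label{thm:schnyder}
The inner edges of $\eg$ can be oriented, and coloured with $1,2,3$, so that the following hold whenever $\{i,i',i''\}=\{1,2,3\}$.
\begin{enumerate}
\item[\textup{(S1)}] Each inner vertex $v$ has exactly one outgoing edge of colour $i$, whose head is called the \emph{$i$-parent} of $v$. The three outgoing edges form three angles at $v$, and the incoming edges of colour $i$ lie in the angle between the outgoing edges of colours $i'$ and $i''$. All inner edges at $a_i$ are incoming and have colour $i$.
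\item[\textup{(S2)}] Following $i$-parents from an inner vertex $v$ gives a path $P_i(v)$ that ends at $a_i$. Any two of the three paths share only $v$. They thus cut the outer triangle into three closed regions, where $R_i(v)$ is the region bounded by $P_{i'}(v)$, $P_{i''}(v)$ and the edge $a_{i'}a_{i''}$.
\item[\textup{(S3)}] If $u$ and $v$ are distinct inner vertices and $u\in R_i(v)$, then $R_i(u)\subsetneq R_i(v)$.
\end{enumerate}
\end{thm}

For inner vertices $u$ and $v$, write $u\prec_i v$ if $u$ lies in the interior of $R_i(v)$. Equivalently, $R_i(v)$ is the only one of the three regions of $v$ that contains $u$. For inner vertices $u,v,w$ with $u\neq v$ we have
\begin{align}
w\prec_i u \text{ and } u\in R_i(v) &\ \Longrightarrow\ w\prec_i v, \label{eq:trans}\\
u\in P_i(v) &\ \Longrightarrow\ v\prec_i u. \label{eq:path}
\end{align}
The first implication is immediate from (S3), and shows that $\prec_i$ is transitive. For the second, $u$ lies in both $R_{i'}(v)$ and $R_{i''}(v)$, so by (S3) $v$ lies in neither $R_{i'}(u)$ nor $R_{i''}(u)$.

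A \emph{nested sequence of colour $i$} is a sequence $s_1\prec_i s_2\prec_i\dots\prec_i s_k$ of inner vertices. Its \emph{length} is $k$. The lower bound follows from two lemmas about such sequences.

\begin{lem}\label{lem:count}
If $k$ is the maximum length of a nested sequence of any colour, then $k(2k-1)\geq n-3$.
\end{lem}

\begin{lem}\label{lem:draw}
Let $s_1,\dots,s_k$ be a nested sequence of colour $i$, and let $s_{k+1}:=a_i$. For all real numbers $y_1<\dots<y_{k+1}$, there is an untangling of $G$ that places each $s_j$ at $(0,y_j)$.
\end{lem}

\begin{thm}\label{thm:main}
For every geometric planar graph $G$ on $n\geq1$ vertices,
\[
\fix(G)\geq\big((n+1)/2\big)^{1/4}>(n/3)^{1/4}.
\]
\end{thm}

\begin{proof}
If $n\leq2$ then no vertex has to move, and if $n=3$ then at most one does. So let $n\geq4$. Take a longest nested sequence and extend it to $s_1,\dots,s_{k+1}$ as in Lemma~\ref{lem:draw}. By Lemma~\ref{lem:count}, $n+1\leq 2k^2-k+4\leq 2(k+1)^2$.

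Rotate the axes so that the vertices of $G$ have distinct heights. The Erd\H{o}s--Szekeres Theorem~\cite{ES} states that any sequence of $m$ distinct reals has a monotone subsequence with at least $\sqrt m$ terms. Hence $s_1,\dots,s_{k+1}$ has a subsequence $F$ with monotone heights and $|F|\geq\sqrt{k+1}\geq((n+1)/2)^{1/4}$. After a half-turn of the axes if necessary, these heights increase. Choose $y_1<\dots<y_{k+1}$ with $y_j=y(s_j)$ for all $s_j\in F$. By Lemmas~\ref{lem:draw} and~\ref{lem:line}, some untangling of $G$ fixes $F$.
\end{proof}

\subsection{Long nested sequence -- Proof of Lemma~\ref{lem:count}}

For an inner vertex $v$, let $h_i(v)\in\{1,\dots,k\}$ be the maximum length of a nested sequence of colour $i$ that ends at $v$. For distinct inner vertices $u$ and $v$,
\begin{equation}\label{eq:mono}
u\in R_i(v)\ \Longrightarrow\ h_i(u)\leq h_i(v),
\qquad\qquad
u\prec_i v\ \Longrightarrow\ h_i(u)<h_i(v).
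\end{equation}
Indeed, in a sequence ending at $u$ we can replace $u$ by $v$ in the first case, by~\eqref{eq:trans}, and we can append $v$ in the second.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Label each inner vertex $v$ by the pair $\big(h_3(v),\,h_1(v)-h_2(v)\big)$. There are at most $k(2k-1)$ labels, so it suffices to show that the $n-3$ inner vertices receive different ones.

Let $u\neq v$ and $h_3(u)=h_3(v)$. The sets $I:=\{i:u\in R_i(v)\}$ and $J:=\{i:v\in R_i(u)\}$ are non-empty, and they are disjoint by (S3). Neither equals $\{3\}$, by~\eqref{eq:mono}. So, after exchanging $u$ and $v$ if necessary, $1\in I$ and $2\in J$. This gives
\[
h_1(u)\leq h_1(v)\qquad\text{and}\qquad h_2(v)\leq h_2(u).
\]
At most one of the two sets contains $3$, so $I=\{1\}$ or $J=\{2\}$. By~\eqref{eq:mono}, one of the two inequalities is strict. Hence $h_1(u)-h_2(u)<h_1(v)-h_2(v)$.
\end{proof}

\subsection{Drawing a nested sequence -- Proof of Lemma~\ref{lem:draw}}

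The colours are interchangeable, so assume that $i=3$ and write $R(v):=R_3(v)$. Call the $1$-parent of $v$ its \emph{left parent} and the $2$-parent its \emph{right parent}. As in~\cite{BDHLMW}, the path $P_1(v)\cup P_2(v)$ from $a_1$ to $a_2$ is the \emph{roof} of $v$. We extend this to $s_{k+1}=a_3$: its left and right parents are $a_1$ and $a_2$, its paths $P_1(a_3)$ and $P_2(a_3)$ are single edges, and $R(a_3)$ is the whole outer triangle.

A vertex is \emph{left} if it lies on $P_1(s_j)-s_j$ for some $j$, and \emph{right} if it lies on $P_2(s_j)-s_j$ for some $j$. These names will describe its side of the $y$-axis.

\begin{lem}\label{lem:sides}
No $s_j$ is left or right, and no vertex is both left and right.
\end{lem}

\begin{proof}
The vertex $s_j$ is interior to $R(s_\ell)$ if $j<\ell$, and outside $R(s_\ell)$ if $j>\ell$. So it lies on no roof of the sequence but its own. Now suppose that $v$ lies on both $P_1(s_j)-s_j$ and $P_2(s_\ell)-s_\ell$. Then $v$, $s_j$ and $s_\ell$ are inner, and $j\neq\ell$ by (S2). By the symmetry between colours $1$ and $2$, assume that $j<\ell$. We have $s_j\prec_1v$ by~\eqref{eq:path}, and $v\in P_2(s_\ell)\subseteq R_1(s_\ell)$. So $s_j\prec_1s_\ell$ by~\eqref{eq:trans}, which contradicts $s_j\prec_3s_\ell$.
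\end{proof}

The vertices will be placed in the following order. It is an instance of the well-known passage from Schnyder woods to canonical orderings (see, for example,~\cite{DDFGP}), and we verify it at the end of the section.

\begin{lem}\label{lem:order}
There is a vertex ordering $v_1=a_1,v_2=a_2,v_3,\dots,v_n=a_3$, in which $s_1,\dots,s_{k+1}$ appear in this order, and there are paths $C_2=a_1a_2,C_3,\dots,C_n$, directed from $a_1$ to $a_2$, such that for all $t\geq3$:
\begin{enumerate}
\item[\textup{(a)}] The earlier neighbours of $v_t$ are the vertices of a subpath of $C_{t-1}$ that starts at the left parent $p$ of $v_t$ and ends at its right parent $q$. Replacing this subpath by $pv_tq$ gives $C_t$.
\item[\textup{(b)}] If $v_t=s_j$, then $C_t$ is the roof of $s_j$.
\end{enumerate}
\end{lem}

A point $w$ is a \emph{viewpoint} of a directed polygonal path $C$ if $w$ is higher than all vertices of $C$ and lies strictly to the left of the directed line through each edge of $C$. The viewpoints of $C$ form an open set. As a point travels along $C$, the ray to it from a viewpoint $w$ always points downwards and turns strictly counterclockwise. Thus each ray from $w$ meets $C$ at most once, and if $p$ precedes $q$ on $C$ then $pqw$ is a counterclockwise triangle.

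\begin{proof}[Proof of Lemma~\ref{lem:draw}]
Let $z_j:=(0,y_j)$. Place $a_1$ at $(-1,y_1-1)$ and $a_2$ at $(1,y_1-1)$. We place $v_3,\dots,v_n$ in turn, with each $s_j$ at $z_j$, so that the following hold once $v_t$ has been placed.
\begin{enumerate}
\item[(i)] The drawing of the graph induced by $v_1,\dots,v_t$ is crossing-free, and its outer face is bounded by $C_t$ and $a_1a_2$. All its other vertices are higher than $a_1$ and $a_2$.
\item[(ii)] Each placed left vertex $v\neq a_1$, with left parent $p$, has $x(p)<x(v)<0$. Each placed right vertex $v\neq a_2$, with right parent $q$, has $0<x(v)<x(q)$.
\item[(iii)] If $s_j$ is the first vertex of the sequence that is not yet placed, then $z_j$ is a viewpoint of $C_t$.
\end{enumerate}
These hold for $t=2$. Suppose they hold for $t-1$. Let $v:=v_t$ have left parent $p$ and right parent $q$, and let $s_j$ be the first unplaced vertex of the sequence.

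Placing $v$ at any viewpoint of $C_{t-1}$ preserves (i). Indeed, such a point is higher than the whole current drawing. A segment from it to a point of $C_{t-1}$ has no other point on $C_{t-1}$, and no other point as low as $a_1a_2$. So, apart from its lower end, the segment lies in the outer face. By Lemma~\ref{lem:order}(a), the edges at $v$ can therefore be added without crossings, and $C_t$ replaces $C_{t-1}$ on the outer face. It remains to choose a viewpoint that preserves (ii) and (iii).

\emph{Suppose that $v\neq s_j$.} Place $v$ in the interior of the counterclockwise triangle $pqz_j$, so close to $z_j$ that it is a viewpoint of $C_{t-1}$. If $v$ is left then so is $p$, and hence $x(p)<0$. In that case choose $v$ next to the side $pz_j$, so that $x(p)<x(v)<0$. If $v$ is right, choose it next to $qz_j$ in the same way. By Lemma~\ref{lem:sides} these demands never conflict, so (ii) holds. As $v$ is interior to the triangle, $z_j$ is higher than $v$ and strictly to the left of the two new edges $pv$ and $vq$ of $C_t$. So (iii) holds.

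\emph{Suppose that $v=s_j$.} Place $v$ at the viewpoint $z_j$. Condition (ii) is unaffected, by Lemma~\ref{lem:sides}. If $j=k+1$ then the drawing is complete. Otherwise, note that $z_j$ lies on or to the left of the line through each edge of $C_t$. By Lemma~\ref{lem:order}(b), $C_t$ is the roof of $s_j$, so by (ii) the $x$-coordinate strictly increases along $C_t$. For each of these lines, then, ``to the left of'' means ``above''. Since $z_{j+1}$ is directly above $z_j$, it is strictly above all the lines, and it is higher than all vertices of $C_t$. So (iii) holds.

For $t=n$, condition (i) gives the required untangling.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
List $a_1$ and $a_2$ first. Then, for $j=1,\dots,k+1$, list the vertices $v$ of $R(s_j)$ not yet listed, sorted by increasing number of faces in $R(v)$, with ties broken arbitrarily. By (S3), each $v\neq a_1,a_2$ comes after all other vertices of $R(v)$. In particular, the vertices up to and including $s_j$ are exactly those of $R(s_j)$.

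It follows that an inner vertex comes after its left and right parents and, by~\eqref{eq:path}, before its $3$-parent. So by (S1), the earlier neighbours of any $v\neq a_1,a_2$ are its left and right parents $p,q$ and the tails of its incoming edges of colour $3$. They are consecutive around $v$, and so form a path $W$ from $p$ to $q$. The faces between $v$ and $W$ lie in $R(v)$. Call their union the \emph{fan} of $v$.

Let $D_t$ be the union of the fans of $v_3,\dots,v_t$. It contains the subgraph of $\eg$ induced by $v_1,\dots,v_t$, and no other vertex. We show by induction that $D_t$ is a disc bounded by $a_1a_2$ and a path $C_t$ satisfying (a). This is clear for the triangle $D_3$. Let $t>3$ and $v:=v_t$. Each edge of $W$ lies in $D_{t-1}$ and borders an inner face outside $D_{t-1}$, namely a face of the fan of $v$. So $W$ is a subpath of $C_{t-1}$. Moreover $p$ precedes $q$ on $C_{t-1}$, because $P_1(v)-v$ and $P_2(v)-v$ are disjoint paths in the disc $D_{t-1}$ that join $p$ to $a_1$ and $q$ to $a_2$. Attaching the fan along $W$ gives the disc $D_t$ and proves (a).

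If $v_t=s_j$, then by (S3) every fan in $D_t$ lies in $R(s_j)$, while the disc $D_t$ contains the boundary cycle of $R(s_j)$. Hence $D_t=R(s_j)$, which proves (b).
\end{proof}

\section{Conclusions}

Lemmas~\ref{lem:line}--\ref{lem:draw} show that every $n$-vertex planar graph has a sequence of at least $\sqrt{n/2}$ vertices that can be placed, in order, at arbitrary points of increasing height. They therefore also reprove the $\sqrt{n/2}$ bound for free sets~\cite{D,DM}. The order of growth of the worst-case value of $\fix(G)$ remains open. It lies between $\Omega(n^{1/4})$ and the upper bound $O(n^{0.4948})$ of Cano, T\'oth and Urrutia~\cite{CTU}.

\end{document}
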